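\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ch{\operatorname{ch}}
\def\Td{\operatorname{Td}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Ind{\operatorname{Ind}}
\def\supp{\operatorname{supp}}
\def\diag{\operatorname{diag}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\x{{\mathsf x}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[A higher fixed point theorem without transversality]
{A higher fixed point theorem for foliations\\ without transversality}
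\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a higher Lefschetz formula for every isometry which preserves a foliation of a closed manifold, and every continuous cyclic cocycle twisted by that isometry. The isometry may permute the leaves, its fixed point set need not be transverse, and no orientation is required. The formula is made explicit for Haefliger currents on the fixed point foliation and for classes of the classifying space, such as the Godbillon--Vey class. We also show that in positive degree there is no such local formula for maps which are only leafwise isometries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $h$ be an isometry of a closed manifold $V$, and let $(E,d)$ be an elliptic complex on which $h$ acts. The alternating sum of the traces of $h$ on the cohomology of $(E,d)$ can be computed at the fixed points. For isolated fixed points this is a case of the theorem of Atiyah and Bott \cite{AB}. In general it follows from localization in equivariant $K$-theory \cite{AS2,AS3}.

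Suppose now that $V$ carries a foliation $F$ preserved by $h$, and that $(E,d)$ is elliptic along the leaves. Heitsch and Lazarov \cite{HL} obtained a fixed point formula in the presence of an invariant transverse measure. Benameur proved one in the $K$-theory of the foliation $C^*$-algebra \cite{Be1}, and derived cyclic formulae from it \cite{Be2,Be3,Be4}. Benameur and Heitsch then attached a higher Lefschetz number $L_C(h;E,d)$ to each closed even dimensional Haefliger current $C$, and computed it \cite[Theorems 5.2 and 5.3]{BH}. They assume that $h$ is a holonomy diffeomorphism, so in particular it maps each leaf to itself. They also assume that the fixed point set $V^h$ is transverse to $F$, and that $F$ and the induced foliation $F^h$ are oriented. Transversality is still assumed in their sequel \cite{BH2}, where other equivariant cocycles are also considered.

This leaves four questions.
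\begin{enumerate}
\item Can transversality and orientability be dropped?
\item Can $h$ be allowed to permute the leaves?
\item Can Haefliger currents be replaced by arbitrary cyclic cocycles?
\item Can $h$ be allowed not to be an isometry?
\end{enumerate}
We answer the first three positively, all at once, and the fourth negatively.

The fixed point set is always foliated, by $TF^h=TF\cap TV^h$. Let $N_F$ be the orthogonal complement of $TF^h$ in $TF|_{V^h}$. It is the normal bundle of $V^h$ only when $V^h$ is transverse. For the symbol class $\sigma$ of $(E,d)$, set
\begin{equation}\label{integrand}
\cI_h(\sigma)=\frac{\ch_h(\sigma)\,\Td(TF^h\otimes\C)}{\ch_h\lambda_{-1}(N_F\otimes\C)}\quad\in\; H^{ev}_c(TF^h;\C).
\end{equation}
Every continuous $h$-twisted cyclic cocycle $\tau$ of even degree on the smooth convolution algebra gives a Lefschetz number $L_\tau(h;E,d)$. By restricting $\tau$ to a commutative subalgebra, we also attach to it a linear form $c_h(\tau)$ on $H_c^{ev}(TF^h;\C)$.

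\medskip\noindent
{\bf Theorem \ref{main}.} {\em For every isometry $h$ preserving $TF$ and every such $\tau$,}
$$
L_\tau(h;E,d)=\la c_h(\tau),\cI_h(\sigma)\ra .
$$

We compute $c_h(\tau)$ for the geometric cocycles. The first case is the following.

\medskip\noindent
{\bf Theorem \ref{haef}.} {\em Each closed even dimensional Haefliger current $C$ on $(V^h,F^h)$ defines a twisted cocycle $\tau_C^h$, and
$$
L_{\tau_C^h}(h;E,d)=\Big\la C,\int_{TF^h}\cI_h(\sigma)\Big\ra .
$$
If $h$ is a holonomy diffeomorphism and $C$ is a closed even dimensional Haefliger current on $(V,F)$, then $L_C(h;E,d)$ is given by the same expression, summed over those components of $V^h$ which are transverse to $F$.}

\medskip
Theorem \ref{BG} treats the cocycles which Connes associates with classes of the classifying space of the holonomy groupoid. In particular it gives a Godbillon--Vey Lefschetz formula. Finally, Proposition \ref{nogo} shows that no local formula in positive degree extends to leafwise isometries, even for a product foliation and nondegenerate transverse fixed points.

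The proofs in \cite{Be1,BH} push the index forward from $(V^h,F^h)$ to $(V,F)$, and this is where transversality is used. We first move the whole equivariant index to a transversal, and localize only there, where the algebra is commutative. The transversal is that of Connes and Skandalis \cite{CS}. Without a group action, Carrillo Rouse \cite{Ca} proved a version of their theorem which pairs with cyclic cocycles; see also the recent paper \cite{AAS}. Working with kernels of small support is an idea of Connes and Moscovici \cite{CM}, extended to groupoids in \cite{PPT}. Higher fixed point formulae in other settings are due to Piazza, Posthuma, Song and Tang \cite{PPST}, for proper actions of discrete groups, and to Perrot \cite{Pe}, in the form of residues. All our numbers are defined on the smooth algebra. We neither use nor claim an extension of the pairings to the $C^*$-algebra of the foliation.

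Section \ref{review} collects the geometry and the $K$-theory that we need. Section \ref{twisted} defines the Lefschetz numbers. In Section \ref{currents} we construct twisted cocycles from ordinary ones. Section \ref{lef} proves the fixed point formulae, and Section \ref{noniso} deals with the fourth question.

\section{Review of equivariant leafwise index theory}\label{review}

Throughout, $(V,F)$ is a closed foliated Riemannian manifold with leaves of positive dimension, $h$ is an isometry preserving $TF$, and $H$ is the compact abelian Lie group topologically generated by $h$. We write $\nu=TF^\perp$ and identify $TF$ with its dual. Cohomology has complex coefficients.

Let $\cG$ be the holonomy groupoid. Its convolution algebra $C_c^\infty(\cG)$ acts on leafwise half-densities. The arrows given by short leafwise geodesics form a Hausdorff neighborhood of the units, and such an arrow is determined by its end points. For small $r$, let $\cA_r(V)$ be the space of smooth kernels supported on arrows of length at most $r$. We say that these kernels have \emph{propagation} at most $r$. Propagation is subadditive under products. Since only short arrows will occur, $\cG$ need not be Hausdorff.

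\subsection*{The fixed point foliation}
The fixed set of $h$ in the total space $TF$ is the bundle $TF^h=\ker(h-1)\subset TF|_{V^h}$. Its rank is locally constant. It equals $TF\cap TV^h$, so it is integrable. The submanifold $V^h$ is transverse at $x$ exactly when $h$ acts trivially on $\nu_x$. Hence each component of $V^h$ is transverse either everywhere or nowhere.

\begin{lemma}\label{tube}
Let $Z$ be a union of components of $V^h$. For small $\rho$, the leafwise exponential map embeds the open $\rho$-disc bundle of $N_F|_Z$ in $V$. Its image $Y$ is $H$-invariant and $TF|_Y\subset TY$. The leaves of $Y$ are the preimages of the leaves of $F^h$, and $Y$ is open if $Z$ is transverse. There is $c>0$ such that the leafwise distance from $y=\exp_zv$ to $hy$ is at least $c|v|$.
\end{lemma}

\begin{proof}
The map is an embedding for small $\rho$ because $N_F\cap TV^h=0$. If $L$ is the leaf through $z\in Z$, then the leaf of $F^h$ through $z$ is a submanifold of $L$ with normal bundle $N_F$. Its normal exponential map is a local diffeomorphism into $L$. This gives the statements about leaves, and openness follows by counting dimensions. Finally $hy=\exp_z(hv)$, and $h-1$ is invertible on $N_F$.
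\end{proof}

For $g\in H$ and $y\in Y$, the points $y$ and $gy$ lie in the same normal disc. We denote by $\varphi^g(y)$ the short arrow from $y$ to $gy$.

\subsection*{Characteristic classes}
Let $N$ be an $H$-vector bundle over a closed $H$-manifold. Restrict classes to $N^h$, where $K_H(N^h)=K(N^h)\otimes R(H)$, and send $a\otimes\chi$ to $\chi(h)\ch(a)$. This defines $\ch_h:K_H(N)\to H_c^{ev}(N^h)$. By the localization theorem \cite[\S1]{AS2}, it induces an isomorphism
\begin{equation}\label{loc}
K_H(N)\otimes_{R(H)}\C\;\cong\;H^{ev}_c(N^h),
\end{equation}
where $R(H)$ acts on $\C$ by evaluation at $h$.

We orient a complex bundle $D$ of rank $k$ by $(-1)^k$ times its complex orientation, and write $u_D$ for its Thom class in cohomology. The same rule orients the almost complex manifolds $TL$, for $L$ a leaf. These manifolds foliate the total space $TF$. So Haefliger's integration over the leaves \cite{Ha} gives a map $\int_{TF}$ from $H_c^*(TF)$ to the Haefliger cohomology of $F$, whether or not $F$ is orientable. The same applies to $F^h$.

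Let $\lambda_D$ be the Thom class of an $H$-bundle $D$ in $K$-theory. Over the fixed set write $D=D^h\oplus D'$. If $D^h$ is trivial or is the complexification of a real bundle, then \cite[\S\S2,3]{AS3}
\begin{equation}\label{thom}
\ch_h\lambda_D=u_{D^h}\,\Td(D^h)^{-1}\,\ch_h\lambda_{-1}(D').
\end{equation}
The last factor is invertible, so \eqref{integrand} makes sense.

\subsection*{Index idempotents}
A class in $K_H(TF)$ is represented by an invariant elliptic symbol $\sigma:E^+\to E^-$ of order zero. Two symbols give the same class exactly when they become homotopic after the addition of bundle isomorphisms \cite[\S2]{AS1}. After adding a complement we may assume that $E^-=V\times X^-$, and that $E^+$ is a summand of $V\times X^+$. Here $X^\pm$ are finite dimensional representations of $H$.

Choose a leafwise operator $P$ with symbol $\sigma$, and a parametrix $Q$. By cutting off and averaging, we may take both invariant and of arbitrarily small propagation. With $R_0=1-QP$ and $R_1=1-PQ$, the matrix
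$$
e(P,Q)=\begin{pmatrix}R_0^2&R_0(1+R_0)Q\\ R_1P&1-R_1^2\end{pmatrix}
$$
is an invariant idempotent \cite{CM}. It differs from the scalar matrix $e_0=\diag(0,1)$ by a smooth kernel with values in $\End(X^+\oplus X^-)$. We call it an \emph{index idempotent} of $\sigma$.

\begin{definition}
A \emph{box} in a closed foliated $H$-manifold $(M,F_M)$ is an invariant open set $B$ with an equivariant fibration $\pi:B\to\Sigma$, whose fibres are small open subsets of leaves, of the following form. There are Euclidean $H$-bundles $D_1,D_2$ over a closed manifold such that $\Sigma$ is an open disc bundle of $D_1$, and $B$ is an open disc bundle of the pull-back of $D_2$ to $\Sigma$.
\end{definition}

Let $\cK$ be the algebra of smooth compactly supported kernels on $B\times_\Sigma B$. It is a subalgebra of the convolution algebra of $M$. Choose a real radial half-density $\zeta$ on the fibres, of norm one and supported in the discs of half the radius. Let $\Pi$ be the fibrewise projection onto $\zeta$. As in \cite[Proposition 5.1]{BH}, we get an equivariant homomorphism
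$$
\iota:C_c^\infty(\Sigma)\longrightarrow\cK,\qquad \iota(f)=f\,\Pi .
$$
The manifold $TF_M|_B$ is a neighborhood of the zero section in the bundle $D_2\otimes\C$ over $\Sigma$. The Thom isomorphism, followed by extension by zero, defines $j_!:K_H(\Sigma)\to K_H(TF_M)$.

\begin{lemma}\label{box}
For $a\in K_H(\Sigma)$, the class $j_!a$ has an index idempotent $e$ such that $e-e_0$ has entries in $\cK$ and $[e]-[e_0]=\iota_*a$ in $K_0^H(\cK)$.
\end{lemma}

\begin{proof}
As in \cite[\S8]{AS1}, represent $j_!a$ by a symbol which is a bundle isomorphism outside a compact subset of $B$. Choose $P$ and $Q$ to be bundle maps plus operators with kernels compactly supported in $B\times_\Sigma B$. Then $e-e_0$ has entries in $\cK$.

The $C^*$-completion of $\cK$ is the algebra of continuous fields of compact operators on the fibres which vanish at infinity. The subalgebra $\cK$ is stable under holomorphic functional calculus. Indeed, $(1+k)^{-1}-1=-k+k(1+k)^{-1}k$ is a smooth kernel, with support in a compact set that depends only on $\supp k$. The same holds for invariant matrices. So $\cK$ and its completion have the same equivariant $K_0$, and $\iota_*:K_H(\Sigma)\to K_0^H(\cK)$ is the Morita isomorphism. Under this isomorphism, $[e]-[e_0]$ is the equivariant families index \cite{AS4} of $a\cdot\lambda_{D_2\otimes\C}$.

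This index is $a$. To see it, compactify $\Sigma$ to the sphere bundle $\overline\Sigma$ of $D_1\oplus\R$. The complement of $\Sigma$ is a retract, so $K_H(\Sigma)\to K_H(\overline\Sigma)$ is injective. Over $\overline\Sigma$ the families index is $K_H(\overline\Sigma)$-linear. It sends the Thom class to $1$, because the Bott symbol on $\R^k$ has index $1\in R(O(k))$, by the normalization axiom of \cite{AS1}.
\end{proof}

\section{Twisted cyclic cocycles}\label{twisted}

\begin{definition}\label{cocycle}
An \emph{$h$-twisted cyclic $n$-cocycle} on $(V,F)$ is a continuous $(n+1)$-linear form $\tau$ on $\cA_r(V)$, for some $r>0$, such that
\begin{gather}
\tau(h^{-1}(a_n),a_0,\dots,a_{n-1})=(-1)^n\tau(a_0,\dots,a_n),\label{cyc}\\
\sum_{j=0}^n(-1)^j\tau(a_0,\dots,a_ja_{j+1},\dots,a_{n+1})
+(-1)^{n+1}\tau(h^{-1}(a_{n+1})a_0,a_1,\dots,a_n)=0\label{hoch}
\end{gather}
whenever the propagations of the $a_j$ add up to at most $r$. It is \emph{global} if it is defined on all of $C_c^\infty(\cG)$ and satisfies these identities without restriction. For $h=1$ we call it an \emph{ordinary} cocycle.
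\end{definition}

For example, the value at $h$ of an equivariant cyclic cocycle in the sense of \cite[Section 3]{BH} is a global twisted cocycle. From now on $n=2m$, and ``small'' means small in terms of the cocycles at hand.

Adjoin a unit to the algebra, and let $\tau$ vanish when one of its arguments is $1$. For a representation $X$ of $H$, put
$$
(\tau\sharp\tr)(a_0\otimes A_0,\dots,a_n\otimes A_n)=\tau(a_0,\dots,a_n)\tr(h|_X\,A_0\cdots A_n).
$$
This form again satisfies \eqref{cyc} and \eqref{hoch}. For an invariant idempotent $e$ of small propagation with coefficients in $\End(X)$, set
$$
\la\tau,e\ra=\frac1{m!}\Big(\frac{\sqrt{-1}}{2\pi}\Big)^m(\tau\sharp\tr)(e,\dots,e).
$$

\begin{lemma}\label{pair}
This number is constant along smooth paths of such idempotents. It is additive for direct sums and for orthogonal sums. It is multiplied by $\chi(h)$ when $e$ is tensored with a representation of character $\chi$.
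\end{lemma}

\begin{proof}
On invariant elements, $\phi=\tau\sharp\tr$ satisfies the untwisted identities, so the argument of \cite{C85} applies. Along a path we have $\dot e=[b,e]$ with $b=[\dot e,e]$. Identity \eqref{hoch} for $(b,e,\dots,e)$ reads $\phi([b,e],e,\dots,e)=0$. By cyclicity, the derivative of $\phi(e,\dots,e)$ is $(n+1)\phi(\dot e,e,\dots,e)=0$. The total propagation involved is at most $n+3$ times that of the path. An orthogonal sum is joined to the direct sum by a rotation. The remaining claims are immediate.
\end{proof}

Equivalent idempotents are smoothly homotopic after stabilization. So for a box with small fibres, $\tau$ induces a homomorphism $K_0^H(\cK)\to\C$.

\begin{proposition}\label{welldef}
Setting $\Ind_\tau(\sigma)=\la\tau,e(P,Q)\ra$, with $P$ and $Q$ of small propagation, defines a homomorphism $\Ind_\tau:K_H(TF)\to\C$.
\end{proposition}

\begin{proof}
Two choices of $P$ are joined by a segment, and so are two parametrices of the same $P$. A smooth path of invariant elliptic operators of small propagation has a smooth path of such parametrices. By Lemma \ref{pair}, the number is therefore independent of $P$ and $Q$, and is invariant under homotopies of $\sigma$. Two embeddings of $E^+$ become homotopic when $X^+$ is enlarged. After a trivial summand is added, a change in the trivialization of $E^-$ conjugates $e$ by a bundle automorphism. This automorphism commutes with $e_0$ and is joined to the identity by a rotation. Finally, the number is additive. It vanishes on bundle isomorphisms, for which we may take $Q=P^{-1}$ and get $e=e_0$.
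\end{proof}

\begin{definition}
Let $(E,d)$ be an $H$-invariant leafwise elliptic pseudodifferential complex, with symbol class $\sigma\in K_H(TF)$. Its \emph{higher Lefschetz number} is $L_\tau(h;E,d)=\Ind_\tau(\sigma)$.
\end{definition}

If $\tau$ is global, the same homotopies work with no restriction on supports. An operator $P$ of any order is deformed to order zero by a path $P\Lambda_t$, where $\Lambda_t$ is invariant with principal symbol $|\xi|^{-t}$. So in that case $L_\tau$ is the pairing of $\tau$ with the smooth equivariant index class, as in \cite{BH}.

We need to multiply by a sphere. Let $W$ be a unitary representation of $H$ with $W^h\neq0$, and let $S=W\cup\{\infty\}$ be the unit sphere of $W\oplus\R$. Then $S^h$ is a sphere of dimension $2k>0$, oriented by our rule. Foliate $V\times S$ by the leaves $L\times\{s\}$.

The identities \eqref{cyc} and \eqref{hoch} say that $\hat\tau(a_0\,da_1\cdots da_n)=\tau(a_0,\dots,a_n)$ is a closed twisted graded trace on universal forms of small total propagation. Tensor these forms with the de Rham algebra of $S$, and define the cup product \cite{C85}
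$$
\tau^S(a_0,\dots,a_{n+2k})=\Big(\hat\tau\otimes\int_{S^h}\Big)(a_0\,da_1\cdots da_{n+2k}).
$$
By the Leibniz rule, this is a finite sum of terms
\begin{equation}\label{terms}
\pm\int_{S^h}\tau\big(b_0(s),\dots,b_n(s)\big).
\end{equation}
Here each $b_j$ is a product of some of the $a_i$ and the $d_Sa_i$, and each index $i$ is used exactly once in a term. Hence $\tau^S$ extends by continuity to a twisted cocycle on $V\times S$.

\begin{lemma}\label{product}
For $\sigma\in K_H(TF)$ and $b\in K_H(S)$,
$$
\Ind_{\tau^S}(\sigma\times b)=\Ind_\tau(\sigma)\int_{S^h}\ch_h(b).
$$
\end{lemma}

\begin{proof}
Let $b$ be the class of a smooth invariant projection $f$, and let $e$ be an index idempotent of $\sigma$. Then $e\otimes f+e_0\otimes(1-f)$ is an index idempotent of $\sigma\times b$. The formula for $\tau^S$ makes sense on each of these two orthogonal summands, and it vanishes on the second. Since $e\,de\,e=0$ and $f\,df\,f=0$,
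$$
(e\otimes f)\,\big(d(e\otimes f)\big)^2=e\,(de)^2\otimes f+e\otimes f\,(df)^2 .
$$
The part of bidegree $(2m,2k)$ of the $(m+k)$-th power of this element is $\binom{m+k}{m}e(de)^{2m}\otimes f(df)^{2k}$. Dividing by $(m+k)!$ gives the result.
\end{proof}

\begin{lemma}\label{comm}
Let $\Sigma$ be the base of a box, and let $\psi$ be a continuous twisted cyclic cocycle of even degree on $C_c^\infty(\Sigma)$. There is a unique linear form $[\psi]$ on $H^{ev}_c(\Sigma^h)$ such that $\la\psi,a\ra=\la[\psi],\ch_ha\ra$ for all $a\in K_H(\Sigma)$. If $\psi(f_0,\dots,f_l)=C(f_0\,df_1\cdots df_l|_{\Sigma^h})$ for a closed current $C$ on $\Sigma^h$, then $[\psi]$ is the class of $C$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{pair} and \eqref{loc}. The second is the Chern--Weil formula for $\ch_h$.
\end{proof}

Thus $[\psi]$ is the de Rham class assigned to $\psi$ by the twisted Hochschild--Kostant--Rosenberg theorem \cite{BG,BN}. We shall not need that theorem.

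\section{Haefliger currents and cocycles at the fixed points}\label{currents}

We call an ordinary cocycle $\tau$ \emph{supported at the units} if $\tau(a_0,\dots,a_n)=0$ whenever the product $\supp a_0\cdots\supp a_n$ contains no unit.

The basic examples come from Haefliger currents; we recall the construction from \cite[III.3 and III.7]{C94}, \cite{BH04} and \cite[Section 4]{BH}. Let $C$ be a closed holonomy invariant $n$-current on the transversals of $F$. Lie differentiation along $\nu$ defines a real metric connection $\nabla$ on the half-densities of the plaques. Write $\theta=\nabla^2$. The operator $d_\nu=[\nabla,\cdot\,]$ acts on kernels with values in $\wedge^*\nu^*$. Restricting such a kernel to the units, integrating over the leaves and applying $C$ gives a closed graded trace.

Connes adjoins an element $\x$ of degree one, with $\x^2=\theta$ and $\omega_1\x\,\omega_2=0$, and sets
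$$
\delta\omega=d_\nu\omega+\x\omega+(-1)^{|\omega|}\omega\x .
$$
Then $\delta^2=0$, and the trace extends to a closed graded trace $\Phi_C$. The form
$$
\tau_C(a_0,\dots,a_n)=\Phi_C(a_0\,\delta a_1\cdots\delta a_n)
$$
is an ordinary cocycle. It is supported at the units, since $d_\nu$ and $\theta$ do not increase supports.

Now let $Z$ and $Y$ be as in Lemma \ref{tube}. We regard $Y$ as an open subset of a closed foliated $H$-manifold $(V',F')$, in one of two ways.
\begin{itemize}
\item[(a)] If $Z$ is transverse, we may take $(V',F')=(V,F)$.
\item[(b)] In all cases, we may take for $V'$ the sphere bundle of $N_F\oplus\R$ over $Z$, foliated by the preimages of the leaves of $F^h$.
\end{itemize}
In case (b), $F'$ and $F^h|_Z$ have the same Haefliger currents.

The action $U_g$ of $g\in H$ on leafwise half-densities of $Y$ is given by the arrows $\varphi^g$. So $U_g$ is a multiplier of the kernels on $Y$, of propagation $O(\rho)$, and $g(a)=U_gaU_g^{-1}$.

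Let $\tau$ be an ordinary cocycle on $V'$ which is supported at the units, and take $\rho$ small for $\tau$. For kernels compactly supported in $Y$ and of small propagation, put
\begin{equation}\label{average}
\tau^h(a_0,\dots,a_n)=\int_{H^{n+1}}\tau\big(U_{g_n}^{-1}U_ha_0U_{g_0},\,U_{g_0}^{-1}a_1U_{g_1},\,\dots,\,U_{g_{n-1}}^{-1}a_nU_{g_n}\big)\,dg,
\end{equation}
where $dg$ is normalized Haar measure. This is the usual averaging over a separable subalgebra. For kernels on $V$, use the same formula with $a_j$ replaced by $\eta\,(a_j|_Y)\,\eta$. Here $\eta\in C_c^\infty(Y)$ is invariant and equals $1$ near $Z$.

\begin{proposition}\label{avg}
The form $\tau^h$ is an $h$-twisted cocycle on $(V,F)$. It vanishes on $(a_0,\dots,a_n)$ unless
\begin{equation}\label{support}
\varphi^h(y)^{-1}\in\supp a_0\cdots\supp a_n\quad\text{for some }y\in Y.
\end{equation}
For $\tau=\tau_C$, with $\nu$ invariant, $\tau_C^h(a_0,\dots,a_n)=\tau_C(U_ha_0,a_1,\dots,a_n)$ on kernels supported near $Z$.
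\end{proposition}

\begin{proof}
First consider kernels on $Y$. In $\tau^h(h^{-1}(a_n),a_0,\dots,a_{n-1})$, the first two arguments of $\tau$ are $U_{g_n}^{-1}a_nU_{hg_0}$ and $U_{hg_0}^{-1}U_ha_0U_{g_1}$. Replacing $g_0$ by $h^{-1}g_0$ and using the cyclicity of $\tau$ gives \eqref{cyc}. For \eqref{hoch}, apply the Hochschild identity of $\tau$ to the $n+2$ arguments formed as in \eqref{average}, and integrate over $H^{n+2}$. Adjacent factors $U_gU_g^{-1}$ cancel, and in the last term $a_{n+1}U_ha_0=U_h\,h^{-1}(a_{n+1})\,a_0$.

The product of the supports of the arguments in \eqref{average} is conjugate to $\varphi^h(Y)\supp a_0\cdots\supp a_n$. This gives \eqref{support}. If the total propagation is at most $r$, Lemma \ref{tube} shows that the point $y$ in \eqref{support} is within $r/c$ of $Z$. So $\tau^h$ depends only on the values of the kernels in an $O(r)$-neighborhood of $Z$ in $Y$. For small $r$, the map $a\mapsto\eta(a|_Y)\eta$ is multiplicative there, because $Y$ is a union of plaques. Hence the identities hold for kernels on $V$.

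If $\nu$ is invariant, then $U_g$ commutes with $\nabla$ and $\theta$. So $\delta(U_ga)=U_g\delta a$ and $\delta(aU_g)=(\delta a)U_g$. For $\tau_C$, the integrand in \eqref{average} is then independent of the $g_j$.
\end{proof}

Recall from \cite{BH} that $h$ is a \emph{holonomy diffeomorphism} if there is a smooth family of arrows $\varphi^h(x)$ from $x$ to $hx$, for all $x\in V$, whose holonomy is the action of $h$ on transversals. Then $U_h$ is a multiplier on all of $V$. The number $L_C(h;E,d)$ of \cite{BH} is the pairing of $\tau_C(U_h\,\cdot\,,\cdot\,,\dots,\cdot)$ with the smooth index class. We normalize it as in Section \ref{twisted}. (In \cite{BH} coefficient bundles are handled by an invariant connection rather than by an embedding in a trivial bundle. The resulting cocycles are cohomologous.)

\begin{proposition}\label{compare}
Let $h$ be a holonomy diffeomorphism, and let $Z$ be the union of the transverse components of $V^h$. Then $L_C(h;E,d)=L_{\tau_C^h}(h;E,d)$, where $\tau_C^h$ is formed as in case {\rm(a)}.
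\end{proposition}

\begin{proof}
On $Y$ the two meanings of $\varphi^h$ agree, since the arrows have the same end points and the same holonomy. We compute with an index idempotent of small propagation. Then only the points $x$ for which $\varphi^h(x)$ is short contribute. By Proposition \ref{avg}, it is enough to show that these points are close to $Z$.

Suppose that $x_k\to x$ and that the length of $\varphi^h(x_k)$ tends to $0$. Then $hx=x$. The plaques near $x$ are parametrized by the invariant transversal $\exp_x(\nu_x)$, on which $h$ acts by the linear map $dh|_{\nu_x}$. For large $k$, the arrow $\varphi^h(y)$ is short for all $y$ near $x_k$. So $h$ fixes an open set of these plaques. Thus $dh|_{\nu_x}=1$, and $x\in Z$.
\end{proof}

\section{The higher Lefschetz theorem}\label{lef}

Choose an equivariant embedding $\beta:V\to W$ in a unitary representation with $W^h\neq0$, and let $S=W\cup\{\infty\}$. Let $W_x^\perp$ be the real orthogonal complement of $d\beta(T_xF)$ in $W$. Consider the equivariant map
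$$
(x,\xi,v)\longmapsto(\exp_xv,\ \beta(x)+\xi),\qquad \xi\in W_x^\perp,\quad v\in T_xF,\quad |\xi|,|v|<\epsilon,
$$
where $\exp$ is the leafwise exponential. It is injective on the zero section, and its differential is invertible there. So for small $\epsilon$ it is a diffeomorphism onto a neighborhood $B$ of the graph of $\beta$ in $V\times W$. This $B$ is a box in $V\times S$, with base $\Sigma=\{v=0\}$.

The fixed set $B^h\to\Sigma^h$ is the same construction for the embedding of $(V^h,F^h)$ in $W^h$. The Thom isomorphism of $TF^h\otimes\C$, followed by extension by zero, gives
$$
j_*:H_c^*(\Sigma^h)\longrightarrow H_c^*(TF^h\times W^h).
$$

\begin{lemma}\label{iso}
The maps $j_!:K_H(\Sigma)\to K_H(TF\times W)$ and $j_*$ are isomorphisms, and
$$
\ch_h(j_!a)=j_*(\ch_ha)\;\Td(TF^h\otimes\C)^{-1}\,\ch_h\lambda_{-1}(N_F\otimes\C).
$$
\end{lemma}

\begin{proof}
The sets $B=B_\epsilon$ and the sets $O_t=\{(x,w):|w-\beta(x)|<t\}$ are two fundamental systems of neighborhoods of the graph. Within each system, and for $O_t\subset V\times W$, the inclusions are those of concentric disc bundles. So they induce isomorphisms on the compactly supported $K_H$-theory of the total space of $TF$ over these sets. A chain $B_{\epsilon'}\subset O_t\subset B_\epsilon\subset V\times W$ now shows that $B\subset V\times W$ does so too. The same argument applies in cohomology on the fixed sets. The formula is \eqref{thom}, since the two projections $B^h\to V^h$, through $\Sigma^h$ and through $V^h\times W^h$, are homotopic.
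\end{proof}

Let $\tau$ be a twisted cocycle of even degree on $(V,F)$. For small $\epsilon$, the pull-back $\iota^*\tau^S$ is a twisted cocycle on the commutative algebra $C_c^\infty(\Sigma)$. Write $u=u_{W^h}$.

\begin{definition}
The \emph{characteristic class} $c_h(\tau)$ is the linear form
$$
\la c_h(\tau),y\ra=\big\la[\iota^*\tau^S],\,j_*^{-1}(y\times u)\big\ra,\qquad y\in H_c^{ev}(TF^h).
$$
\end{definition}

By the Thom isomorphism, $c_h(\tau)$ is a homology class of $V^h$ with coefficients in the orientation sheaf of $F^h$.

\begin{theorem}[Higher Lefschetz Theorem]\label{main}
Let $(V,F)$ be a closed foliated manifold, and let $h$ be an isometry of $V$ which preserves $TF$ and generates the compact group $H$. Let $\tau$ be an $h$-twisted cyclic cocycle of even degree. Then for every $H$-invariant leafwise elliptic pseudodifferential complex $(E,d)$, with symbol class $\sigma$,
$$
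L_\tau(h;E,d)=\left\la c_h(\tau),\ \frac{\ch_h(\sigma)\,\Td(TF^h\otimes\C)}{\ch_h\lambda_{-1}(N_F\otimes\C)}\right\ra .
$$
The class $c_h(\tau)$ does not depend on the choices made in defining it.
\end{theorem}

\begin{proof}
Let $\Delta\ne0$ be the determinant of $1-h$ on the orthogonal complement of $W^h$ in $W$. By \eqref{thom}, $\ch_h\lambda_W=\Delta\,u$. By Lemma \ref{iso}, there is $a\in K_H(\Sigma)$ with $j_!a=\sigma\times\lambda_W$, and it satisfies
$$
j_*(\ch_ha)=\Delta\ \cI_h(\sigma)\times u .
$$
View $\lambda_W$ in $K_H(S)$. Lemmas \ref{product}, \ref{box} and \ref{comm}, in this order, give
$$
\Delta\,\Ind_\tau(\sigma)=\Ind_{\tau^S}(j_!a)=\la\iota^*\tau^S,a\ra=\big\la[\iota^*\tau^S],\ch_ha\big\ra=\Delta\,\la c_h(\tau),\cI_h(\sigma)\ra .
$$
This is the formula. By \eqref{loc}, the classes $\cI_h(\sigma)$ span $H_c^{ev}(TF^h)$. So the formula determines $c_h(\tau)$.
\end{proof}

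We now compute the characteristic class of the cocycles of Section \ref{currents}. For an ordinary cocycle, $c_1(\tau)$ denotes the class defined with the trivial group. Let $i:TF^h|_Z\to TF'$ be the inclusion. Its normal bundle is $N_F\otimes\C$, so there is a Gysin map $i_*$.

\begin{proposition}\label{restrict}
Let $\tau$ be an ordinary cocycle of even degree on $V'$, supported at the units. Then
$$
\la c_h(\tau^h),y\ra=\la c_1(\tau),\,i_*(y|_Z)\ra,\qquad y\in H_c^{ev}(TF^h).
$$
\end{proposition}

\begin{proof}
Let $\Sigma_Z$ be the part of $\Sigma^h$ over $Z$, and let $B_Z=\pi^{-1}(\Sigma_Z)$. For small $\epsilon$, $B_Z$ lies in $Y\times W^h$, and the two have the same dimension. So $B_Z$ is open and closed in $B\cap(Y\times S^h)$. It is also a box in $V'\times S^h$, for the trivial group. Denote its associated maps by $\iota'$, $j'_!$ and $j'_*$.

By \eqref{terms}, $(\tau^h)^S(\iota f_0,\dots,\iota f_l)$ is a sum of integrals over $S^h$ of terms $\tau^h(b_0,\dots,b_n)$. Each $b_j$ is supported on pairs of points in a common fibre of $\pi$. If \eqref{support} holds, then one fibre contains both $y$ and $hy$. That fibre is $h$-invariant and close to $Z$, so it lies in $B_Z$. We may therefore replace each $b_j$ by its restriction to $B_Z$.

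On $B_Z$ the group preserves each fibre and fixes $\zeta$. Hence $U_g\,\iota(f)=\iota(f)=\iota(f)\,U_g$ there. Since $U_g$ does not depend on $s\in S^h$, the same equations hold for $d_S\iota(f)$, and so for the $b_j$. Thus \eqref{average} reduces to $\tau(b_0,\dots,b_n)$, and
$$
\iota^*(\tau^h)^S(f_0,\dots,f_l)=\iota'^*\tau^{S^h}(f_0|_{\Sigma_Z},\dots,f_l|_{\Sigma_Z}).
$$
It follows that $[\iota^*(\tau^h)^S]$ is restriction to $\Sigma_Z$ followed by $[\iota'^*\tau^{S^h}]$.

Let $a\in K(\Sigma_Z)$. By Bott periodicity, $j'_!a=\sigma'\times\lambda_{W^h}$ for some $\sigma'\in K(TF')$. By \eqref{thom}, $j'_*(\ch a)=\cI_1(\sigma')\times u$. Lemmas \ref{box} and \ref{product}, and Theorem \ref{main} for the trivial group, give
$$
\big\la[\iota'^*\tau^{S^h}],\ch a\big\ra=\Ind_\tau(\sigma')=\la c_1(\tau),\cI_1(\sigma')\ra .
$$
The classes $\ch a$ span $H_c^{ev}(\Sigma_Z)$. So $\la[\iota'^*\tau^{S^h}],\alpha\ra=\la c_1(\tau),y'\ra$ whenever $j'_*\alpha=y'\times u$. Finally, $j'_*=(i\times\mathrm{id})_*\,j_*$, because Thom classes are multiplicative. If $j_*\alpha=y|_Z\times u$, we therefore have $y'=i_*(y|_Z)$.
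\end{proof}

\begin{proposition}\label{c1}
For a closed even dimensional Haefliger current $C$ on $(V,F)$, we have $\la c_1(\tau_C),y\ra=\la C,\int_{TF}y\ra$.
\end{proposition}

\begin{proof}
Here the group is trivial. The cocycle $\tau_C^S$ is the character of the tensor product of Connes' cycle with the de Rham cycle of $S$. So it is the cocycle of the Haefliger current $C\times[S]$ on $V\times S$, for the normal bundle $\nu\oplus TS$. Write $\nabla$, $d_\nu$, $\theta$, $\delta$ and $\Phi$ for the corresponding objects. Let $C'$ be the restriction of $C\times[S]$ to the transversal $\Sigma$.

The relations for $\x$ give $\Pi\,\delta\Pi\,\Pi=0$ and
$$
\Pi(\delta\Pi)^2=\Pi(d_\nu\Pi)^2+\Pi\theta\Pi=(\Pi\nabla\Pi)^2 .
$$
The right side is the curvature of the line bundle spanned by $\zeta$. It vanishes, because $\nabla$ is real and metric and $\zeta$ is real of norm one, so that $\Pi\nabla\zeta=0$. Hence $\Pi(\delta\Pi)^j\Pi=0$ for all $j\geq1$.

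Now $\delta(f\Pi)=df\,\Pi+f\,\delta\Pi$, and forms on $\Sigma$ are graded central. Expand $\Phi\big(f_0\Pi\,\delta(f_1\Pi)\cdots\delta(f_l\Pi)\big)$. By the trace property, we may insert a factor $\Pi$ at the right end. Every term containing $\delta\Pi$ then vanishes. As $\Pi$ has fibrewise trace one,
$$
\iota^*\tau_C^S(f_0,\dots,f_l)=C'(f_0\,df_1\cdots df_l).
$$
By Lemma \ref{comm}, $[\iota^*\tau_C^S]$ is the class of $C'$.

For $z\in H_c^*(TF\times W)$, let $I(z)$ be obtained by integrating $z$ over the leaves $TL\times\{w\}$ and applying $C\times[W]$. The fibres of $TF|_B\to\Sigma$ are open subsets of these leaves, so $I(j_*\alpha)=\la C',\alpha\ra$. On the other hand, $I(y\times u)=\la C,\int_{TF}y\ra$. Taking $j_*\alpha=y\times u$ finishes the proof.
\end{proof}

\begin{theorem}[Lefschetz formula for Haefliger currents]\label{haef}
Let $h$, $(E,d)$ and $\sigma$ be as in Theorem \ref{main}.
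\begin{enumerate}
\item Let $C$ be a closed even dimensional Haefliger current on $(V^h,F^h)$, and form $\tau_C^h$ as in case {\rm(b)}, with $Z=V^h$. Then
$$
L_{\tau_C^h}(h;E,d)=\Big\la C,\int_{TF^h}\cI_h(\sigma)\Big\ra .
$$
\item Let $h$ be a holonomy diffeomorphism, let $C$ be a closed even dimensional Haefliger current on $(V,F)$, and let $Z$ be the union of the transverse components of $V^h$. Then
$$
L_C(h;E,d)=\Big\la C|_Z,\int_{TF^h|_Z}\cI_h(\sigma)\Big\ra .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The normal discs of $Z$ in $V'$ lie in leaves. So $\la C,\int_{TF'}i_*y\ra=\la C|_Z,\int_{TF^h|_Z}y\ra$. Now combine Theorem \ref{main} with Propositions \ref{restrict} and \ref{c1}. For (2), use also Proposition \ref{compare}.
\end{proof}

When $Z=V^h$ and the foliations are oriented, statement (2) is the cohomological Lefschetz formula of \cite{BH}.

We turn to the secondary classes. Suppose that $F'$ is transversely oriented, with Hausdorff holonomy groupoid $\cG'$. Let $\omega\in H^*(V')$ be pulled back from $B\cG'$, and have degree of the same parity as the codimension. Connes' index theorem \cite[III.7.$\gamma$]{C94}, see also \cite{GL}, provides a finite sum $\tau$ of even cyclic cocycles which, suitably normalized, satisfies
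\begin{equation}\label{connes}
\Ind_\tau(\sigma')=\int_{TF'}\ch(\sigma')\,\Td(TF'\otimes\C)\,\omega\qquad\text{for all }\sigma'\in K(TF').
\end{equation}
Here, and in the next theorem, the integral is over the total space. These cocycles are supported at the units \cite{BN,CrM}.

\begin{theorem}[Lefschetz formula for classes of $B\cG'$]\label{BG}
Let $Z$ and $V'$ be as in case {\rm(a)} or {\rm(b)}. Let $\tau$ be a finite sum of even cocycles on $V'$ which are supported at the units, and suppose that \eqref{connes} holds. Then
$$
L_{\tau^h}(h;E,d)=\int_{TF^h|_Z}\cI_h(\sigma)\;\omega|_Z .
$$
\end{theorem}

\begin{proof}
By Theorem \ref{main} for the trivial group, \eqref{connes} says that $\la c_1(\tau),y'\ra=\int_{TF'}y'\omega$. By Proposition \ref{restrict}, $\la c_h(\tau^h),y\ra=\int_{TF'}i_*(y|_Z)\,\omega=\int_{TF^h|_Z}y\,\omega|_Z$. Apply Theorem \ref{main}.
\end{proof}

In codimension one we may take for $\omega$ the Godbillon--Vey class, either of $F$ in case (a) or of $F^h$ in case (b).

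When $TF^h=0$, every current on $V^h$ is a Haefliger current, and $N_F=TF|_{V^h}$. We obtain an extension of the strict transversal formula of \cite{BH} to fixed point sets of any dimension up to the codimension of $F$.

\begin{corollary}\label{isolated}
If $TF^h=0$, then for every closed even dimensional current $C$ on $V^h$,
$$
L_{\tau_C^h}(h;E,d)=\left\la C,\ \frac{\sum_i(-1)^i\ch_h(E^i)}{\sum_j(-1)^j\ch_h(\wedge^jTF\otimes\C)}\right\ra .
$$
\end{corollary}

\begin{example}
Let $\Gamma\subset PSL_2(\R)$ uniformize a closed surface of genus two. Let $\gamma$ be a rotation by $\pi$ of the hyperbolic plane $\mathbb H$ which lifts the hyperelliptic involution. Foliate $V=(\mathbb H\times\C P^1)/\Gamma$ by the images of the planes $\mathbb H\times\{w\}$. The diagonal action of $\gamma$ induces an involution $h$ of $V$.

This $h$ preserves only countably many leaves. Its fixed point set is finite, and so is nowhere transverse. If $\gamma$ fixes $(z_0,w_0)$, then
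$$
\tau(a)=\int_{\mathbb H}a(\gamma^{-1}z,z;w_0)\,dz
$$
is a global twisted trace. On kernels of small propagation it equals $\tau_C^h$, where $C$ is the Dirac mass at the image of $(z_0,w_0)$. For the leafwise Dolbeault complex, Corollary \ref{isolated} gives $L_\tau=1/2$. So components which are not transverse do contribute.
\end{example}

\section{Leafwise isometries}\label{noniso}

In degree zero there are Lefschetz formulae for maps which are not isometries \cite{AB,HL}. We show that this fails in positive degree.

Foliate $V=\C P^1\times S^2$ by the fibres of the projection to $S^2$, and let $C=[S^2]$. For a smooth function $\vartheta:S^2\to(0,2\pi)$, let $h_\vartheta$ act on the fibre over $b$ by the matrix $\diag(1,e^{\sqrt{-1}\vartheta(b)})$. This is a holonomy diffeomorphism, and it is isometric on each leaf. Its fixed point set consists of two transversals, and is nondegenerate.

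For a line bundle $\Lambda$ on $S^2$, the map $h_\vartheta$ acts on the leafwise Dolbeault complex of $\mathcal O(1)\boxtimes\Lambda$. If $\vartheta$ is constant, then $h_\vartheta$ is an isometry. By Theorem \ref{haef} and the classical formula on $\C P^1$, the higher Lefschetz number is then
\begin{equation}\label{const}
L_C=(1+e^{-\sqrt{-1}\vartheta})\deg\Lambda .
\end{equation}

\begin{proposition}\label{nogo}
There is no function $L(\vartheta,\Lambda)$, of $\vartheta$ and the isomorphism class of $\Lambda$, with both of the following properties.
\begin{enumerate}
\item For constant $\vartheta$ it is given by \eqref{const}.
\item If $\Lambda$ is trivialized outside a closed disc $D$, then $L(\vartheta,\Lambda)-L(\vartheta,\C)$ depends on $\vartheta$ only through its germ along $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Lambda$ of degree one, and disjoint closed discs $D_0$ and $D_1$. Choose $\vartheta$ equal to a constant $\vartheta_j$ near $D_j$, with $\vartheta_0\neq\vartheta_1$. The bundle $\Lambda$ can be trivialized outside either disc. Comparing $\vartheta$ with the constant function $\vartheta_j$ gives
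$$
L(\vartheta,\Lambda)-L(\vartheta,\C)=1+e^{-\sqrt{-1}\vartheta_j}
$$
for both $j=0$ and $j=1$. This is a contradiction.
\end{proof}

Suppose that an invariant is obtained by integrating, over the fixed point set, a form computed locally from the map, the complex, and auxiliary metrics and connections. Then it satisfies (2), as one sees by choosing the auxiliary data on $\Lambda$ to be trivial outside $D$. So Theorem \ref{haef} has no extension to all leafwise isometric holonomy diffeomorphisms. The obstruction comes from the variation of the rotation angles along $V^h$. We do not address non-isometric maps whose rotation angles are locally constant.

\end{document}
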